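\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\SN}{\mathfrak{S}_N}
\newcommand{\Sk}{\mathfrak{S}_k}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}

\begin{document}

\title[Long cycles in surrogate-spatial permutations]{Long cycles in
surrogate-spatial permutations: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
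We give a short proof of the theorem of L.\,V.~Bogachev and
D.~Zeindler that the long cycles of a supercritical surrogate-spatial
permutation either have a Poisson--Dirichlet limit or reduce to one
giant cycle. A single argument covers both cases, under weaker
hypotheses. A Chernoff bound gives the total length of the long cycles,
and a bijection shows that these cycles induce an asymptotically Ewens
permutation on any fixed number of points. No asymptotic formula for
the normalization constant is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Surrogate-spatial permutations}\label{sec:1.1}
Write $\SN$ for the group of permutations of $[N]:=\{1,\dots,N\}$, and
$C_j=C_j(\sigma)$ for the number of $j$-cycles of $\sigma\in\SN$. Given
weights $w_j=w_j(N)\ge0$, consider the probability measure
\begin{equation}\label{eq:P}
\PP_N(\sigma):=\frac{1}{N!\,H_N}\prod_{j=1}^N w_j^{C_j},\qquad
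\sigma\in\SN,
\end{equation}
with normalization constant $H_N$ and expectation $\EE_N$. The
\emph{surrogate-spatial model} of Bogachev and Zeindler \cite{BoZe15}
is the case
\begin{equation}\label{eq:SS}
w_j=\theta_j+N\kappa_j,
\end{equation}
where the non-negative sequences $(\theta_j)$, $(\kappa_j)$ do not
depend on $N$. Put
\[
g_\theta(z):=\sum_{j=1}^\infty\frac{\theta_j}{j}\,z^j,\qquad
g_\kappa(z):=\sum_{j=1}^\infty\frac{\kappa_j}{j}\,z^j,
\]
and let $R$ be the radius of convergence of $g_\kappa$. The model is
\emph{supercritical} if
\begin{equation}\label{eq:nu}
\tilde\nu:=1-\sum_{j=1}^\infty\kappa_jR^j>0.
\end{equation}

Let $L^{(1)}\ge L^{(2)}\ge\cdots$ be the cycle lengths of $\sigma$,
followed by zeros. The main result of \cite{BoZe15} (Theorems 5.9 and
5.13 there) is that in the supercritical regime, under analytic
conditions on $g_\theta$ and $g_\kappa$,
\begin{equation}\label{eq:main}
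\frac{1}{N\tilde\nu}\,\bigl(L^{(1)},L^{(2)},\dots\bigr)
\stackrel{d}{\longrightarrow}\PD(\theta^*),\qquad N\to\infty.
\end{equation}
Here $\theta^*\ge0$ is the coefficient of $-\log(1-z/R)$ in the
expansion of $g_\theta$ at $R$, and the arrow denotes convergence of
finite-dimensional distributions. The limit is the Poisson--Dirichlet
law, with the convention that $\PD(0)$ is the point mass at
$(1,0,0,\dots)$, which describes a single giant cycle. Our aim is to
prove \eqref{eq:main} by elementary means. The other results of
\cite{BoZe15}, such as the limit theorems for the number of cycles, are
not considered here.

\subsection{Earlier proofs and related ideas}\label{sec:1.2}
The proof in \cite{BoZe15} starts from sharp asymptotics of $H_N$ and
related coefficients, found by integration along $N$-dependent
contours. It then matches the joint moments of the lexicographically
ordered cycle lengths with those of a stick-breaking process with
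delays, and passes to order statistics by a cut-off argument. The
asymptotics and the moments are worked out separately for $\theta^*>0$
and $\theta^*=0$.

Analogues of \eqref{eq:main} are known for spatial permutations and
the ideal Bose gas. Betz and Ueltschi \cite{BeUe11} use occupation
numbers of Fourier modes, Elboim and Peled \cite{ElPe19} develop the
contour method, and Sun \cite{Sun26} uses Poisson processes and local
limit estimates. K\"onig, Vogel and Zass \cite{KoVoZa23} give a
probabilistic proof in which the number of points in short cycles
concentrates at a stretched exponential rate; our Lemma~\ref{lm:mass}
is a simple version of that step. For condensing particle systems,
Chleboun, Gabriel and Grosskinsky \cite{ChGaGr22} avoid asymptotics of
the normalization constant by showing approximate reversibility under
splitting and merging. They identify the limit, for parameter at
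most~$1$, through the uniqueness theorem for the split-merge chain
\cite{DMZZ04}, \cite{Sch05}.

We also compare configurations rather than compute their
probabilities. However, we reconnect the cycles at $k$ points at once,
which produces the Ewens formula directly, for every parameter and with
no uniqueness theorem. The ingredients have precedents. Induced
permutations, and the behaviour of Ewens measures under multiplication
by a finite permutation, belong to the theory of virtual permutations
(see Kerov, Olshanski and Vershik \cite{KOV04} and Tsilevich
\cite{Tsi97}). Klippel \cite[\S\,1.3]{Kli26} obtains $\PD(1)$ for the
interchange process by cutting the long cycles at a slowly growing
number of sites and rejoining the arcs at random. Bounds on the ratios
$w_iw_j/w_{i+j}$ appear as a criterion for a giant cycle in Betz,
Ueltschi and Velenik \cite{BeUeVe11}. The passage from finite samples
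to ordered frequencies goes back to Kingman \cite{Kin77}; for power
sums as test functions, see also Ethier and Kurtz \cite{EtKu81}.

\subsection{Synopsis and layout}\label{sec:1.3}
Call a cycle \emph{long} if its length exceeds a threshold
$b=o(N/\log N)$. Merging long cycles of lengths $i$ and $j$ divides the
weight of a permutation by $w_iw_j/w_{i+j}$. For a suitable $b$, this
ratio is uniformly close to $\theta^*$ in the model \eqref{eq:SS},
whether or not $\theta^*$ vanishes. Now cut the long cycles at the
points $1,\dots,k$. The resulting arcs can be rejoined in $k!$ ways,
and a way that forms $r$ cycles has relative weight
$(\theta^*)^{r-1}+o(1)$. This is the Ewens measure on $\Sk$, and these
measures determine $\PD(\theta^*)$.

Section~\ref{sec:2} lists the properties of the weights that we use,
together with some classical facts. The argument just outlined is
carried out in Section~\ref{sec:3}. In Section~\ref{sec:4} we check
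that it applies under the hypotheses of \cite{BoZe15}, which gives
\eqref{eq:main} (Theorem~\ref{th:main}). Section~\ref{sec:5}, which is
not needed for the proof, treats the Gaussian spatial model.

\section{Preliminaries}\label{sec:2}

\subsection{Conditions on the weights}
Until the end of Section~\ref{sec:3} we work with general weights,
subject to the following.

\begin{assumption}\label{as:W}
There are constants $\nu\in(0,1]$, $\theta\ge0$, $K>0$ and positive
integers $b=b_N=o(N/\log N)$ such that, as $N\to\infty$,
\begin{gather}
\frac1N\sum_{j\le b}w_j\to1-\nu,\label{eq:W1}\\
N^{-K}\le w_j\le K\qquad(b<j\le N,\ \ N\text{ large}),\label{eq:W2}\\
\frac{w_i\,w_j}{w_{i+j}}\to\theta\quad\text{uniformly in }\,i,j>b
\,\text{ with }\,i+j\le N.\label{eq:W3}
\end{gather}
\end{assumption}

\subsection{Two simple properties of the cycle distribution}
First, $\PP_N$ is invariant under conjugation, that is, under
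relabelling of the points. We refer to this as \emph{symmetry}.

Second, let $Z_1,\dots,Z_N$ be independent Poisson random variables
with means $w_j/j$. There are $N!/\prod_j j^{c_j}c_j!$ permutations
with cycle counts $(c_j)$, so \eqref{eq:P} gives the standard
conditioning relation (cf.\ \cite{ABT03})
\begin{equation}\label{eq:cond}
\PP_N\{(C_j)\in\cdot\,\}=
\PP\Bigl\{(Z_j)\in\cdot\;\Big|\,\sum_{j\le N}jZ_j=N\Bigr\}.
\end{equation}

\subsection{Reminder: Poisson--Dirichlet distribution}
For $\theta>0$, let $J_1>J_2>\cdots$ be the points of a Poisson process
with intensity $\theta x^{-1}\rme^{-x}$ on $(0,\infty)$, and let
$J:=\sum_iJ_i$. By definition, $\PD(\theta)$ is the law of
$(J_i/J)_{i\ge1}$. This sequence is independent of $J$, which is gamma
distributed with parameter $\theta$ (see \cite[Ch.~9]{Kin93}).

For $\theta\ge0$, the \emph{Ewens measure} on $\Sk$ assigns to a
permutation $\rho$ with $r$ cycles the probability
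\begin{equation}\label{eq:Ewens}
\QQ_k(\rho):=\frac{\theta^{\,r-1}}{(\theta+1)\cdots(\theta+k-1)}
\qquad(0^0:=1).
\end{equation}
The two laws are linked by the following classical fact (see
\cite{Kin77}).

\begin{lemma}\label{lm:ESF}
Let $X=(X_i)$ have the law $\PD(\theta)$, $\theta\ge0$. Given $X$,
colour the points of $[k]$ independently, using colour $i$ with
probability $X_i$. Then the partition of $[k]$ by colour has the same
law as the partition into cycles under $\QQ_k$.
\end{lemma}

\begin{proof}
For $\theta=0$ both partitions have one block. For $\theta>0$, fix a
partition with block sizes $m_1,\dots,m_r$. By the independence of $J$
and $(J_i/J)$ and the moment formula for Poisson processes, it is the
colour partition with probability
\[
\frac{1}{\EE(J^k)}\;\EE\sum_{i_1,\dots,i_r\text{ distinct}}
J_{i_1}^{m_1}\cdots J_{i_r}^{m_r}
=\frac{\prod_{a=1}^r\theta\,(m_a-1)!}{\theta(\theta+1)\cdots(\theta+k-1)}\,.
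\]
This agrees with \eqref{eq:Ewens}, since the partition arises from
$\prod_a(m_a-1)!$ permutations.
\end{proof}

\section{Long Cycles}\label{sec:3}

\subsection{Fraction of points in long cycles}
Let $M:=\sum_{j>b}jC_j$ be the number of points in long cycles.

\begin{lemma}\label{lm:mass}
As $N\to\infty$, we have $M/N\to\nu$ in probability.
\end{lemma}

\begin{proof}
Put $S:=\sum_{j\le b}jZ_j$, \,$T:=\sum_{b<j\le N}jZ_j$ and
$\mu:=\EE(S)$. By \eqref{eq:W1}, $\mu/N\to1-\nu$, so $\mu\le N$ for
large $N$. As $\rme^y-1-y\le y^2$ on $[-1,1]$,
\[
\log\EE\bigl(\rme^{t(S-\mu)}\bigr)
=\sum_{j\le b}\frac{w_j}{j}\,(\rme^{tj}-1-tj)\le t^2bN,
\qquad|t|\le1/b.
\]
Fix $\varepsilon\in(0,\nu)$. Markov's inequality with
$t=\pm\varepsilon/(2b)$ gives
\begin{equation}\label{eq:Chernoff}
\PP\{|S-\mu|>\varepsilon N\}\le2\,\rme^{-\varepsilon^2N/(4b)},
\end{equation}
which decays faster than any power of $N$, because $b=o(N/\log N)$.

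The conditioning in \eqref{eq:cond} costs only a power of $N$. Indeed,
for $b<\ell\le N$ we have $T=\ell$ whenever $Z_\ell=1$ and the other
$Z_j$ with $j>b$ vanish, so by \eqref{eq:W2}
\[
\PP\{T=\ell\}\ge\frac{w_\ell}{\ell}\,
\exp\biggl\{-\sum_{b<j\le N}\frac{w_j}{j}\biggr\}\ge N^{-2K-1}.
\]
For large $N$, the event $|S-\mu|\le\varepsilon N$ has probability at
least $\frac12$ and implies $b<N-S\le N$. Since $S$ and $T$ are
independent, $\PP\{S+T=N\}\ge\frac12N^{-2K-1}$. Dividing
\eqref{eq:Chernoff} by this bound and using \eqref{eq:cond}, we obtain
$\PP_N\{|N-M-\mu|>\varepsilon N\}\to0$.
\end{proof}

\subsection{The permutation induced on $k$ points}
Fix $k\ge1$. For $\sigma\in\SN$ and $i\in[k]$, set
\[
t_i:=\min\{t\ge1:\sigma^t(i)\in[k]\},\qquad\tau(i):=\sigma^{t_i}(i).
\]
Thus $\tau\in\Sk$ is obtained by erasing the points outside $[k]$ from
the cycles of $\sigma$, and a cycle $c$ of $\tau$ comes from a cycle of
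$\sigma$ of length $\sum_{i\in c}t_i$. Consider the events
\begin{align*}
G&:=\{t_i>b\text{ for all }i\in[k]\},\\
D&:=\{t_i\le b\text{ and }\tau(i)\ne i\text{ for some }i\in[k]\}.
\end{align*}
By symmetry, $\PP_N\{\sigma^t(i)=j\}\le1/(N-1)$ for any $t$ and
$i\ne j$. Hence
\begin{equation}\label{eq:D}
\PP_N(D)\le\frac{k^2b}{N-1}\to0.
\end{equation}

\begin{lemma}\label{lm:key}
For every $\rho\in\Sk$,
\[
\lim_{N\to\infty}\PP_N\bigl(G\cap\{\tau=\rho\}\bigr)=\nu^k\,\QQ_k(\rho).
\]
\end{lemma}

\begin{proof}
Outside $D$, the event $G$ occurs exactly when all points of $[k]$ lie
in long cycles. So by \eqref{eq:D}, symmetry and Lemma~\ref{lm:mass},
\begin{equation}\label{eq:G}
\PP_N(G)=\EE_N\!\left[\binom Mk\Big/\binom Nk\right]+o(1)\to\nu^k.
\end{equation}

Regard $\pi\in\Sk$ as a permutation of $[N]$ fixing the points outside
$[k]$. Replacing $\sigma$ by $\pi\circ\sigma$ redirects only the arrows
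$x\mapsto\sigma(x)$ that end in $[k]$. It therefore preserves all the
$t_i$ and all the cycles that avoid $[k]$, and it replaces $\tau$ by
$\pi\circ\tau$.

Fix a $k$-cycle $\gamma\in\Sk$ and take $\pi=\rho\circ\gamma^{-1}$. We
get a bijection from $G\cap\{\tau=\gamma\}$ onto $G\cap\{\tau=\rho\}$.
If $\rho$ has $r$ cycles, this bijection breaks one cycle of $\sigma$
into $r$ cycles, of lengths $\ell_1,\dots,\ell_r>b$, and leaves the
rest unchanged. It thus multiplies $\PP_N(\sigma)$ by
\[
\frac{w_{\ell_1}\cdots w_{\ell_r}}{w_{\ell_1+\dots+\ell_r}}
=\prod_{a=2}^{r}
\frac{w_{\ell_1+\dots+\ell_{a-1}}\,w_{\ell_a}}{w_{\ell_1+\dots+\ell_a}}
=\theta^{\,r-1}+o(1),
\]
where the error is uniform in $\sigma$ by \eqref{eq:W3}. Consequently,
\begin{equation}\label{eq:ratio}
\PP_N\bigl(G\cap\{\tau=\rho\}\bigr)=
\theta^{\,r-1}\,\PP_N\bigl(G\cap\{\tau=\gamma\}\bigr)+o(1).
\end{equation}
Here $\theta^{\,r-1}=\QQ_k(\rho)/\QQ_k(\gamma)$. Summing over $\rho$
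and using \eqref{eq:G}, we find that
$\PP_N(G\cap\{\tau=\gamma\})\to\nu^k\,\QQ_k(\gamma)$. Substitution into
\eqref{eq:ratio} completes the proof.
\end{proof}

\subsection{Limit of the cycle order statistics}

\begin{theorem}\label{th:general}
Under Assumption~\textup{\ref{as:W}},
\[
\frac{1}{N\nu}\,\bigl(L^{(1)},L^{(2)},\dots\bigr)
\stackrel{d}{\longrightarrow}\PD(\theta),\qquad N\to\infty.
\]
\end{theorem}

\begin{proof}
Let $Y_N:=(L^{(i)}/N)_{i\ge1}$ and let $X$ have the law $\PD(\theta)$.
Both $Y_N$ and $\nu X$ lie in the set
$\nabla:=\{x_1\ge x_2\ge\dots\ge0,\ \sum_ix_i\le1\}$, which is compact
in the product topology. The power sums $p_n(x):=\sum_ix_i^n$,
\,$n\ge2$, are continuous on $\nabla$, since $x_i\le1/i$. They also
separate points, since $x_1=\lim_np_n(x)^{1/n}$,
\,$x_2=\lim_n(p_n(x)-x_1^n)^{1/n}$, and so on. By the
Stone--Weierstrass theorem, it suffices to prove that
$\EE_Nf(Y_N)\to\EE f(\nu X)$ for every product $f=p_{n_1}\cdots p_{n_m}$
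with $n_1,\dots,n_m\ge2$.

Put $k:=n_1+\dots+n_m$ and split $[k]$ into groups of sizes
$n_1,\dots,n_m$. Let $A\subset\Sk$ be the set of permutations for which
each group lies within a cycle. Lemma~\ref{lm:ESF} gives
$\EE f(X)=\QQ_k(A)$.

Likewise, if $k$ points of $[N]$ are sampled independently and
uniformly, then $f(Y_N)$ is the probability, given $\sigma$, that each
group of sampled points lies within a cycle of $\sigma$. The points are
distinct with probability $1-o(1)$, and then by symmetry they may be
taken to be $1,\dots,k$. Hence $\EE_Nf(Y_N)=\PP_N\{\tau\in A\}+o(1)$.

Permutations in $A$ have no fixed points, so
$\{\tau\in A\}\subset G\cup D$. By \eqref{eq:D} and Lemma~\ref{lm:key},
\[
\EE_Nf(Y_N)=\PP_N\bigl(G\cap\{\tau\in A\}\bigr)+o(1)
\to\nu^k\,\QQ_k(A)=\EE f(\nu X).\qedhere
\]
\end{proof}

\section{The Surrogate-Spatial Model}\label{sec:4}

\subsection{Analytic conditions on the generating functions}
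The hypotheses of Theorems 5.9 and 5.13 of \cite{BoZe15} contain cases
(a) and (b), respectively, of the next assumption. They also include
expansions of all derivatives of $g_\theta$ and $g_\kappa$ (see
\cite[\S\S\,5.1,~5.6]{BoZe15}), which we do not need.

\begin{assumption}\label{as:BZ}
Condition \eqref{eq:nu} holds, and $g_\theta$, $g_\kappa$ are
holomorphic in a domain
\[
\varDelta_0=\{z:\ |z|<R',\ z\ne R,\ |\arg(z-R)|>\varphi\},
\]
where $0<R<R'$ and $0<\varphi<\pi/2$. Moreover, for some $\delta>0$ and
some polynomial $P$, one of the following holds as $z\to R$ in
$\varDelta_0$.

\smallskip
(a) $\theta^*>0$ and
\begin{align*}
g_\theta(z)&=-\theta^*\log(1-z/R)+O(|1-z/R|^{\delta}),\\
g_\kappa(z)&=P(z)+O(|1-z/R|^{1+\delta}).
\end{align*}

(b) $\theta^*=0$, the function $g_\theta$ is regular at $R$ and, for
some non-integer $s>1$ and $a_s\ne0$,
\[
g_\kappa(z)=P(z)+a_s(1-z/R)^s+O(|1-z/R|^{s+\delta}).
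\]
\end{assumption}

We use these conditions only to read off the size of $\theta_j$ and
$\kappa_j$. The tool is the $O$-transfer of Flajolet and Odlyzko
\cite{FlOd90}, whose short proof is included.

\begin{lemma}\label{lm:transfer}
Under Assumption~\textup{\ref{as:BZ}}, as $j\to\infty$,
\begin{equation}\label{eq:coeff}
\theta_jR^j\to\theta^*,\qquad\kappa_jR^j=O(j^{-s})\quad
\text{for some }s>1.
\end{equation}
In case \textup{(b)}, both $\kappa_jR^j$ and $(\theta_j+\kappa_j)R^j$
are asymptotic to a positive multiple of $j^{-s}$.
\end{lemma}

\begin{proof}
After rescaling $z$, we may take $R=1$. Let $F(z)=\sum_jF_jz^j$ be
holomorphic in $\varDelta_0$, with $F(z)=O(|1-z|^\alpha)$ as $z\to1$
for some $\alpha>0$. Shrink $\varDelta_0$ so that $F$ is continuous on
its closure, and apply Cauchy's formula along the boundary. The
circular arc contributes $O(R'^{-j})$. On the two segments
$z=1+t\,\rme^{\pm\rmi\varphi}$ we have
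$|z|\ge1+t\cos\varphi\ge\rme^{ct}$ for some $c>0$. Therefore
\[
F_j=O(R'^{-j})+O\Bigl(\int_0^\infty t^\alpha\rme^{-cjt}\,\rmd t\Bigr)
=O(j^{-\alpha-1}).
\]
Apply this to the remainder terms in Assumption~\ref{as:BZ}. In case
(a) we get $\theta_j=\theta^*+O(j^{-\delta})$ and
$\kappa_j=O(j^{-1-\delta})$. In case (b), the $j$-th coefficient of
$(1-z)^s$ is $\Gamma(j-s)/(\Gamma(-s)\,j!)\sim j^{-s-1}/\Gamma(-s)$, so
$\kappa_j\sim a_sj^{-s}/\Gamma(-s)$. The constant is positive because
$\kappa_j\ge0$. Finally, in case (b) the function $g_\theta$ is
holomorphic in a neighbourhood of the closed unit disk, so $\theta_j$
decays exponentially.
\end{proof}

\subsection{Poisson--Dirichlet distribution and the giant cycle}

\begin{theorem}\label{th:main}
For the weights \eqref{eq:SS}, suppose that \eqref{eq:nu} and
\eqref{eq:coeff} hold with some $R>0$ and $\theta^*\ge0$. If
$\theta^*=0$, suppose also that the sequences $\kappa_jR^j$ and
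$(\theta_j+\kappa_j)R^j$ are regularly varying. Then, as $N\to\infty$,
\[
\frac{1}{N\tilde\nu}\,\bigl(L^{(1)},L^{(2)},\dots\bigr)
\stackrel{d}{\longrightarrow}
\begin{cases}
\PD(\theta^*),&\theta^*>0,\\
(1,0,0,\dots),&\theta^*=0.
\end{cases}
\]
In particular, this convergence holds under
Assumption~\textup{\ref{as:BZ}}.
\end{theorem}

\begin{proof}
Since $\sum_jjC_j=N$, replacing $w_j$ by $w_jR^j$ does not change
$\PP_N$, so we may take $R=1$. Choose $\beta\in(1/s,1)$. We check
Assumption~\ref{as:W} with $b=\lceil N^\beta\rceil$, $\nu=\tilde\nu$
and $\theta=\theta^*$.

The $\theta_j$ are bounded, so
$N^{-1}\sum_{j\le b}w_j=\sum_{j\le b}\kappa_j+O(b/N)\to1-\tilde\nu$,
which is \eqref{eq:W1}. For $j>b$ we have
$N\kappa_j=O(N^{1-\beta s})$, whence
\[
w_j\to\theta^*\quad\text{uniformly in }j>b.
\]
If $\theta^*>0$, this gives \eqref{eq:W2} and \eqref{eq:W3} at once.

Let $\theta^*=0$. For large $j$, a regularly varying sequence $(u_j)$
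satisfies $u_j\ge j^{-K}$ and $u_j\le Ku_\ell$ \,($j\le\ell\le2j$) with
some constant $K$. The weights $w_j=(\theta_j+\kappa_j)+(N-1)\kappa_j$
inherit both bounds, uniformly in $N$. The first bound completes
\eqref{eq:W2}. The second gives $w_iw_j/w_{i+j}\le Kw_i\to0$ uniformly
in $b<i\le j$, which is \eqref{eq:W3}.

Thus Theorem~\ref{th:general} applies. The last claim follows from
Lemma~\ref{lm:transfer}.
\end{proof}

\begin{remark}
Theorem~\ref{th:main} requires neither analytic continuation nor a rate
of convergence of $\theta_jR^j$. It allows integer $s$ and logarithmic
factors. It also covers the supercritical weights with
$\theta_j=j^{-\gamma_0}$, \,$\kappa_j=\kappa^*j^{-s}$
\,($\gamma_0,\kappa^*>0$, $s>1$), for which
\cite[\S\,6.3.3]{BoZe15} relies on an extension indicated in a remark.
\end{remark}

\section{Comparison with the Spatial Model}\label{sec:5}

Theorem~\ref{th:general} does not use the special form \eqref{eq:SS},
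and it applies to the model that \eqref{eq:SS} was designed to
approximate. We show this for Gaussian spatial permutations in
dimension $d\ge3$, at fixed density $\varrho=NL^{-d}$. Their weights
are (see \cite[\S\,1.2]{BoZe15})
\[
w_j=\rme^{-\alpha_j}q_j^{\,d},\qquad
q_j:=\sum_{n\in\ZZ}\rme^{-cjn^2/L^2},
\]
with a constant $c>0$. Suppose that either $\alpha_j$ has a finite
limit $\alpha$, or $\alpha_j=\gamma_0\log j$ with $\gamma_0>0$, and
that
\[
\varrho>\varrho_{\mathrm c}:=
\sum_{j=1}^\infty\rme^{-\alpha_j}\Bigl(\frac{\pi}{cj}\Bigr)^{d/2}.
\]

Put $y_j:=L\sqrt{\pi/(cj)}$ and $b:=\lceil N^\beta\rceil$ with
$2/d<\beta<1$. Clearly $q_j\ge1$, and comparison of the sum with an
integral gives $|q_j-y_j|\le1$. Hence
$q_j^{\,d}=y_j^{\,d}+O(1+y_j^{\,d-1})$, and
\[
\sum_{j\le b}w_j=(\varrho_{\mathrm c}+o(1))L^d+O(b+L^{d-1}\log N).
\]
This is \eqref{eq:W1} with $\nu=1-\varrho_{\mathrm c}/\varrho$. Also,
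$q_j\to1$ uniformly in $j>b$. So \eqref{eq:W2} and \eqref{eq:W3} hold,
with $\theta=\rme^{-\alpha}$ in the first case and $\theta=0$ in the
second. Theorem~\ref{th:general} then yields the Gaussian case of
\cite[Theorems 2.1(b) and 2.2(b)]{BeUe11}, with no summability
condition on $\alpha_j-\alpha$.

\end{document}
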